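\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\textsc{Rev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title{Calibrated Click-Through Auctions:\\ Surplus Extraction by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bergemann, Duetting, Paes Leme, and Zuo proved that in a symmetric
click-through auction, calibrated predictions of the click-through rates can
be designed so that the seller earns almost the full surplus. We give a short,
self-contained proof of their theorem. The seller averages each bidder's value
per impression with many fresh draws from its marginal distribution, using the
same draws for all bidders. The averages are calibrated by symmetry, rank the
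bidders correctly, and are nearly equal.

The proof covers any number of bidders, unequal values per click, and arbitrary
symmetric priors. It yields an efficient allocation in every realization and an
explicit revenue bound. Beyond symmetric settings, it applies whenever the
values per impression are identically distributed.
\end{abstract}

\section{Introduction}

A platform that sells advertising by the click ranks each ad by its bid times a
predicted click-through rate. The predictions determine who wins and what a
click costs. Accurate predictions select the right ad, but they can leave the
runner-up far behind and the price low. Uninformative predictions keep the race
close, but they often select the wrong ad.

\citet{bdpz21} study this trade-off as a problem of information design. The
platform may randomize its predictions, provided that they are
\emph{calibrated}: on the occasions when an ad is assigned a given rate, its
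true rate must average to that number. Their main result, Theorem~4.1, says
that the trade-off disappears in symmetric environments. Calibrated predictions
can bring the revenue arbitrarily close to the full surplus.

Their proof starts with two bidders and two mirror-image profiles of
click-through rates. It places signals on a geometric ladder, solves a recursion
for probabilities that make each rung calibrated, treats the two ends of the
ladder separately, and estimates the mass lost there. A pairing of profiles and
a composition lemma then give the result for $n$ bidders.

We replace this argument by one formula. Let $w_i$ be bidder $i$'s value per
impression, that is, the value per click times the true click-through rate.
The seller draws $z_2,\dots,z_N$ independently from the common distribution of
the $w_i$ and gives bidder $i$ the score
\[
  \frac{w_i+z_2+\dots+z_N}{N}.
\]
The score is calibrated because $w_i$ cannot be told apart from the other terms
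of the average. The ranking is correct because all bidders share those other
terms. The price is high because, for large $N$, the shared terms make up
almost all of every score. These three observations are the proof of
Theorem~\ref{thm:main}. It has no ladder, recursion, or boundary estimate, and
it does not reduce to two bidders or decompose the prior.

The proof also gives somewhat more. The allocation is efficient in every
realization, whereas the original ladder misallocates with small probability
at its ends. Unequal values per click and continuous priors, which the original
write-up does not treat explicitly, need no extra step. Finally,
Corollary~\ref{cor:marginals} weakens symmetry to equality of the marginal
distributions.

\subsection{Related Literature}

The auction format is that of \citet{eos07} and \citet{varian07}, and the
notion of calibration follows \citet{fv97}. The model and the theorem are due
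to \citet{bdpz21}. So is the guiding idea of keeping the scores close together
and correctly ordered while making their common level random, which they call
dispersion along the diagonal. Our contribution is a way of producing this
dispersion for which calibration is automatic.

\citet{clxz24} extend the model to privately known values per click. They give
an approximation scheme for a constant number of bidders and, for two symmetric
bidders, an explicit signaling scheme that again uses a geometric ladder.
\citet{dtwz25} characterize optimal calibrated signals in a second-price
auction with payment per impression, and use a sequence of closely spaced
signals to meet a participation constraint. \citet{bbx18} and \citet{ltwz26}
use private signals to extract all or nearly all of the surplus in second-price
auctions where the signals act through the bids. Here, by contrast, the
signals enter the allocation and payment rules directly. \citet{cm88} extract
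the surplus by designing the payments, which are fixed in our setting.

The one probabilistic fact that we use is classical: given the sum of
i.i.d.\ random variables, each summand has the sample mean as its conditional
expectation. It underlies the backwards martingale proof of the strong law of
large numbers \citep[Section~4.7]{durrett19}, and we include its short proof.
Exchangeability is also the source of calibration for the Venn predictors of
\citet{vgs05}. We are not aware of an earlier use of shared averaging to prove
surplus extraction.

\section{Model}

We use the model of \citet{bdpz21}. There is one slot and there are $n\ge 2$
bidders with known values per click $v_1,\dots,v_n\ge 0$. The vector of
click-through rates $r\in[0,1]^n$ is drawn from a prior $G$ and observed by the
seller. An \emph{information structure} is a joint distribution of $r$ and a
signal vector $s\in[0,1]^n$ under which $r$ has distribution $G$. We write
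$w_i=v_ir_i$ for the value per impression and $W=\E[\max_i w_i]$ for the
\emph{full surplus}.

\paragraph{Auction Mechanics}
The slot goes to a bidder $i^*$ with the highest score $v_is_i$, with ties
broken uniformly at random. The price per click and the expected revenue are
\[
  p_{i^*}=\max_{j\ne i^*}\frac{v_js_j}{s_{i^*}},
  \qquad
  \Rev=\E[r_{i^*}p_{i^*}].
\]
We read $0/0$ as $0$ throughout. This convention does not affect the revenue of
a calibrated structure, since a bidder with signal $0$ is never clicked.
Because $p_{i^*}\le v_{i^*}$, we always have $\Rev\le W$.

\paragraph{Calibration}
A structure is \emph{calibrated} if $\E[r_i\mid s_i]=s_i$ almost surely for
every $i$. Full disclosure ($s_i=r_i$) and no disclosure ($s_i=\E[r_i]$) are
both calibrated.

\paragraph{Independence and Correlation}
A structure is \emph{independent} if $\E[r_i\mid s]=\E[r_i\mid s_i]$ for every
$i$. The term \emph{correlated} means that this condition is not imposed.

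\paragraph{Symmetric Environments}
The environment is \emph{symmetric} if $w_1,\dots,w_n$ are exchangeable. In
particular, they then have a common distribution $F$. Let $\mu$ be its mean and
let $b=\min_i v_i$. Since $w_i\le v_i$ for every $i$, the distribution $F$ is
supported on $[0,b]$.

\section{Correlated Structures in Symmetric Environments}

\subsection{An Example: Averaging with Shared Draws}

We illustrate the construction on the second example of \citet{bdpz21}. Two
bidders have $v_1=v_2=1$, and $r$ is equally likely to be $(1/2,1)$ or
$(1,1/2)$. The full surplus is $1$. Full disclosure earns $1/2$ and no
disclosure earns $3/4$.

Let the seller draw two numbers independently and uniformly from $\{1/2,1\}$,
and announce to each bidder the average of these two numbers and the bidder's
own rate. The joint probabilities of $r$ (rows) and $s$ (columns) are as follows.

\begin{center}
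\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc|ccc}
\toprule
$r\ \backslash\ s$
 & $(\frac12,\frac23)$ & $(\frac23,\frac56)$ & $(\frac56,1)$
 & $(\frac23,\frac12)$ & $(\frac56,\frac23)$ & $(1,\frac56)$\\
\hline
$(1/2,1)$ & $1/8$ & $1/4$ & $1/8$ & $0$ & $0$ & $0$\\
$(1,1/2)$ & $0$ & $0$ & $0$ & $1/8$ & $1/4$ & $1/8$\\
\bottomrule
\end{tabular}
\end{center}

The signal $2/3$ tells a bidder that the three averaged numbers were
$1/2,1/2,1$ in some order. The bidder's own rate is equally likely to be any of
the three, so its conditional mean is $2/3$. The other signals are calibrated
for the same reason. The bidder with rate $1$ always wins, and the revenue is
\[
  \frac14\cdot\frac34+\frac12\cdot\frac45+\frac14\cdot\frac56
  =\frac{191}{240}>\frac34 .
\]
If $N$ numbers are averaged instead of three, the two signals are at least
$1/2$ and differ by $1/(2N)$, so the revenue is at least $N/(N+1)$.

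\subsection{Optimal Information Structure}

The same construction works in every symmetric environment. The following is
Theorem~4.1 of \citet{bdpz21}, with exact efficiency added. The proof does not
rely on the example.

\begin{theorem}[Full Surplus Extraction in Symmetric Environments]
\label{thm:main}
In every symmetric $n$-bidder environment and for every $\epsilon>0$, there is
a calibrated, correlated information structure that always allocates the slot
to a bidder with the highest $v_ir_i$ and has
\[
  \Rev\ge(1-\epsilon)\,W .
\]
If $G$ has finite support, then so does the information structure.
\end{theorem}

\begin{proof}
If $\mu=0$, then $W=0$ and full disclosure will do. Otherwise $b>0$, and we fix
an integer $N\ge\max\{2,\,b/(\epsilon\mu)\}$. Draw $z_2,\dots,z_N$ from $F$,
independently of each other and of $r$, and set
\begin{equation}\label{eq:signal}
  Z=z_2+\dots+z_N,
  \qquad
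  s_i=\frac{w_i+Z}{Nv_i}.
\end{equation}
Each $s_i$ lies in $[0,1]$, since $0\le w_i+Z\le Nb\le Nv_i$. If $G$ has finite
support, then $(r,s)$ takes finitely many values.

\medskip\noindent\emph{Step 1: The signals are calibrated.}
Fix $i$. The variables $w_i,z_2,\dots,z_N$ are i.i.d., so they all have the same
conditional expectation given their sum. These $N$ conditional expectations add
up to that sum, so
\begin{equation}\label{eq:mean}
  \E[w_i\mid w_i+Z]=\frac{w_i+Z}{N}.
\end{equation}
Conditioning on $w_i+Z$ is the same as conditioning on $s_i$. Dividing by $v_i$
gives $\E[r_i\mid s_i]=s_i$.

\medskip\noindent\emph{Step 2: The allocation is efficient.}
The scores $v_is_i=(w_i+Z)/N$ are ordered exactly as the $w_i$ are. Hence
$w_{i^*}=\max_i w_i$, however ties are broken.

\medskip\noindent\emph{Step 3: The revenue is close to the surplus.}
Since every $w_j$ lies in $[0,b]$,
\[
  r_{i^*}p_{i^*}
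  =w_{i^*}\cdot\frac{\max_{j\ne i^*}w_j+Z}{w_{i^*}+Z}
  \ \ge\ \Bigl(\max_i w_i\Bigr)\cdot\frac{Z}{b+Z}.
\]
The two factors on the right are independent, so
$\Rev\ge W\cdot\bigl(1-\E[b/(b+Z)]\bigr)$. Finally, the independence of $w_1$
and $Z$, the bound $w_1\le b$, and \eqref{eq:mean} give in turn
\[
  \E\Bigl[\frac{b}{b+Z}\Bigr]
  =\frac{b}{\mu}\,\E\Bigl[\frac{w_1}{b+Z}\Bigr]
  \le\frac{b}{\mu}\,\E\Bigl[\frac{w_1}{w_1+Z}\Bigr]
  \le\frac{b}{\mu N}\le\epsilon. \qedhere
\]
\end{proof}

The structure \eqref{eq:signal} is also correlated in the strict sense: it
violates the independence condition unless all the $w_i$ coincide almost
surely. Indeed, the vector $s$ reveals every difference
$w_i-w_j=N(v_is_i-v_js_j)$. Independence and calibration would therefore give
\[
  w_i-w_j=\E[w_i-w_j\mid s]=v_is_i-v_js_j=\frac{w_i-w_j}{N},
\]
which forces $w_i=w_j$ because $N\ge2$.

\section{Correlated Structures Beyond Symmetric Environments}

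The proof never permutes the bidders, so the dependence among their
click-through rates plays no role.

\begin{corollary}[Identical Marginals]\label{cor:marginals}
The conclusions of Theorem~\ref{thm:main} hold whenever $v_1r_1,\dots,v_nr_n$
are identically distributed.
\end{corollary}

\begin{proof}
Symmetry was used only to give the $w_i$ a common distribution $F$.
\end{proof}

For example, let three bidders have unit values, and let $r$ be uniform on the
three cyclic shifts of $(1,1/2,0)$. Swapping the two highest rates of a profile
leads outside the support, so the pairing argument of \citet{bdpz21} is not
available. Corollary~\ref{cor:marginals} still applies.

\citet[Proposition~4.5]{bdpz21} relax symmetry in another direction, to equal
means, for two bidders and a prior supported on two profiles. The form proved
in their Appendix~A assumes that neither rate is constant. That result and
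Corollary~\ref{cor:marginals} are incomparable, and we do not reprove it or
their other results on asymmetric environments.

Equal means alone cannot replace the hypothesis of the corollary. Take
$v_1=v_2=1$, let $r_1=1/2$ always, and let $r_2$ be uniform on $\{0,1\}$.
Calibration forces $s_1=1/2$, and the expected revenue given $s_2$ is then
$\min\{1/2,s_2\}$. Hence $\Rev\le1/2$, while $W=3/4$.

\section{Conclusion}

Calibration constrains each bidder's signal separately, while the auction
responds only to how the scores compare. Shared averaging takes advantage of
this difference. One score, viewed alone, is a sample mean that says little
about the bidder's own rate. The scores viewed together reveal the exact
ranking, and they are close enough that the winner keeps almost none of the
surplus.

The construction needs only samples from one marginal distribution, and
$N\ge b/(\epsilon\mu)$ terms suffice for any number of bidders. It does rely on
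known values per click. With private values, as in \citet{clxz24}, the seller
does not observe the $w_i$, and the argument does not apply.

\end{document}
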